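\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection-\arabic{subsection}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mb}{\mathbf}
\DeclareMathOperator*{\ct}{CT}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\title[A Term-by-Term Proof of the Residue Theorem]
{A Term-by-Term Proof of the Residue Theorem for Malcev-Neumann Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

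\begin{document}

\begin{abstract}
We give a short proof of Xin's residue theorem for Malcev-Neumann series,
over any commutative ring and any totally ordered abelian monoid. The series
whose constant term is wanted is expanded once by the multinomial theorem.
The coefficients are determinants of integer matrices, and each unwanted
constant term vanishes by itself, because its matrix has dependent rows. The
proof needs no logarithms, no identities between Jacobians, and no reduction
to characteristic zero. The same expansion shows that the substitution
converges.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The subject of this paper is the change of variables in constant term
evaluations. Jacobi (1830) found how the residue of a multivariate Laurent
series behaves under a substitution $x_i\mapsto F_i$. Xin (2004, Theorem
3-2.7; see also 2005) extended the formula to Malcev-Neumann series, or
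MN-series, where it reads
\[
\ct_{\mb x}\,\Phi(\mb F)\,LJ(\mb F)=j(\mb F)\,\ct_{\mb F}\Phi(\mb F).
\]
Here $LJ(\mb F)$ is the log Jacobian of $F_1,\dots,F_n$, and $j(\mb F)$ is the
determinant of the exponents of their initial terms.

Our proof rests on one observation. The product
$F_1^{k_1}\cdots F_n^{k_n}LJ(\mb F)$ is a determinant whose $i$th row involves
only $F_i$. When a row is multiplied out, each of its terms is a monomial times
an integer vector. This vector is a multiple of the exponent vector of the
monomial, except for the initial term when $k_i=0$. To obtain a constant term we
must choose exponent vectors that add up to zero. The chosen rows are then
dependent, unless all of them are exceptional.

\subsection{Connection to Earlier Proofs}

Xin's proof (2004, Lemmas 3-2.11--3-2.15) has four steps.
\begin{enumerate}
\item Product and composition rules for Jacobians are set up.
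\item Every Jacobian is shown to have residue zero.
\item For $\mb k\ne0$, a device of Cheng et al.\ (1997) converts the monomial
case $\Phi=\mb x^{\mb k}$ into the residue of the Jacobian of other series,
built from the $F_i^{k_i}/k_i$.
\item For $\mb k=0$, following Jacobi, the $F_i$ are replaced by their initial
terms one at a time, using logarithms and step 3.
\end{enumerate}
Convergence is treated in a separate lemma. As written, steps 3 and 4 need
$\QQ$ in the coefficient ring. Huang (2005) covers fields of any characteristic
by the same route, after a further reduction to characteristic zero through
generic coefficients. These are the closest proofs known to us. Gorchinskiy and
Osipov (2016) treat iterated Laurent series over a ring; they also allow
nilpotent terms below the initial term, which we do not. For the classical
formula and its relation to Lagrange inversion, see Goulden and Jackson (1983,
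pp.~19--22) and Gessel (1987).

Both ingredients of our argument are old. A determinant whose rows add up to
zero is the reason for step 2. Lemma \ref{l-row} below is the coefficient form of
the rules for differentiating $F^k$ and $\log F$, and determinantal formulas with
multinomial coefficients already occur in Cheng et al.\ (1997). What we add is to
leave the terms uncollected, so that the rows are integer vectors, and to apply
the dependence argument to a subset of the rows. This replaces the four steps,
and the reduction to characteristic zero, by a single computation.

\subsection{Structure of This Paper}

Section \ref{s-ring} recalls the ring of MN-series. For completeness it includes
a proof of Neumann's lemma, on which the definition of the ring and of $1/F_i$
depends. Section \ref{s-res} states and proves the residue theorem. Section
\ref{s-hyp}, which the proof does not use, explains how Xin's invertibility
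hypothesis must be read when the coefficient ring has zero divisors.

\section{The Ring of MN-series}\label{s-ring}

Throughout, $R$ is a nonzero commutative ring with unit. Let $\Gamma$ be a totally
ordered abelian monoid, so that $\gamma<\gamma'$ implies
$\gamma+\delta<\gamma'+\delta$. We write $R_w[\Gamma]$ for the set of
\emph{MN-series}, that is, formal sums $\sum_\gamma c_\gamma t^\gamma$ with
$c_\gamma\in R$ and well-ordered support.

A \emph{term} is an expression $ct^\gamma$, and its \emph{order} is $\gamma$. We
treat it as the pair $(c,\gamma)$, so that a product of terms has a definite
order even if its coefficient is zero. The terms \emph{of a series} are those
with nonzero coefficient, and the one of least order is the \emph{initial term}.
A series is \emph{positive} if all of its terms have order greater than $0$.

\begin{dfn}
An indexed family of terms is \emph{summable} if the orders form a well-ordered
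set and each order occurs for only finitely many indices. Equivalently, the
family has no \emph{bad sequence}, meaning an infinite sequence of distinct
indices along which the order weakly decreases.
\end{dfn}

A summable family has a sum in $R_w[\Gamma]$. Each coefficient of that sum is a
finite sum in $R$, so the terms may be regrouped freely. Multiplying the terms by
arbitrary integers leaves the family summable.

Given terms $u_s$, $s\in S$, a \emph{multi-index} is a finitely supported
function $\alpha\colon S\to\NN$. Let $e_s$ be the indicator function of $s$, and
put $|\alpha|=\sum_s\alpha(s)$, $\alpha!=\prod_s\alpha(s)!$ and
$u^\alpha=\prod_su_s^{\alpha(s)}$.

The next lemma is due to Neumann (1949). We prove its second part by the minimal
bad sequence method of Nash-Williams (1963).

\begin{lem}\label{l-neumann}
\textup{(a)} If $(y_p)$ and $(z_q)$ are summable, then so is $(y_pz_q)_{p,q}$.

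\textup{(b)} If the $u_s$ are the terms of a positive MN-series, then
$(u^\alpha)_\alpha$ is summable.
\end{lem}

\begin{proof}
Any infinite sequence in a well-ordered set has a weakly increasing subsequence:
take a least entry, then a least later entry, and so on.

(a) From a bad sequence of pairs, extract a subsequence along which the orders of
both factors weakly increase. Since their sum weakly decreases, both are
constant. This leaves only finitely many pairs, a contradiction.

(b) Suppose that a bad sequence exists. Choose one, $\alpha_1,\alpha_2,\dots$, in
which each $|\alpha_i|$ is least possible among the bad sequences beginning with
$\alpha_1,\dots,\alpha_{i-1}$. No $\alpha_i$ is zero, because $u^0$ has smaller
order than every other $u^\alpha$. Write $\alpha_i=\beta_i+e_{s_i}$, and choose
$i_1<i_2<\cdots$ along which $\ord u_{s_i}$ weakly increases. Along these indices
$\ord u^{\beta_i}$ weakly decreases and is less than $\ord u^{\alpha_{i_1}}$.
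Moreover these $\beta_i$ are distinct. For if two were equal, the corresponding
$u_{s_i}$ would have equal orders and so be the same term, and two of the
$\alpha_i$ would coincide. Hence
$\alpha_1,\dots,\alpha_{i_1-1},\beta_{i_1},\beta_{i_2},\dots$ is bad, contrary to
the choice of $\alpha_{i_1}$.
\end{proof}

By (a), $R_w[\Gamma]$ is a ring, and sums of summable families may be multiplied
out term by term. By (b), a positive series $\tau=\sum_su_s$ may be substituted
for $z$ in any identity in $\ZZ[[z]]$. In particular $1+\tau$ is invertible, and
for every $k\in\ZZ$,
\begin{equation}\label{e-binom}
(1+\tau)^k=\sum_\alpha\binom{k}{\alpha}u^\alpha,\qquad
\binom{k}{\alpha}:=\frac{k(k-1)\cdots(k-|\alpha|+1)}{\alpha!}.
\end{equation}
The number $\binom k\alpha$ is an integer, since it equals $\binom{k}{|\alpha|}$
times the multinomial coefficient $|\alpha|!/\alpha!$.

\section{The Residue Theorem for MN-series}\label{s-res}

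\subsection{The Residue Theorem}

Now let $\Gamma=\G\oplus\ZZ^n$, where $\G$ is an abelian monoid and $\Gamma$
carries any total ordering compatible with addition. We write terms as
$ct^g\mb x^{w}$ with $g\in\G$ and $w\in\ZZ^n$, and call the row vector $w$ the
\emph{degree} of the term. The operator $\ct_{\mb x}$ keeps the terms of degree
$0$. The operator
\[
\nabla=\Big(x_1\frac{\partial}{\partial x_1},\dots,
x_n\frac{\partial}{\partial x_n}\Big)
\]
multiplies each term by its degree, and it obeys the product rule.

Let $F_1,\dots,F_n\in R_w[\Gamma]$ have invertible initial terms
$f_i=c_it^{g_i}\mb x^{b_i}$. This means that $c_i$ is a unit of $R$ and that $g_i$
has an inverse in $\G$; if $R$ is a field and $\G$ is a group, it says only that
$F_i\ne0$. Then $F_i=f_i(1+\tau_i)$ with $\tau_i$ positive (possibly zero), so
$F_i$ is invertible. For $\mb k\in\ZZ^n$ we write
$\mb F^{\mb k}=F_1^{k_1}\cdots F_n^{k_n}$, and similarly $\mb f^{\mb k}$.
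Determinants will be displayed by listing their rows.

\begin{dfn}
The \emph{Jacobian number} of $\mb F$ is the integer
$j(\mb F)=\det(b_1,\dots,b_n)$. The \emph{log Jacobian} is
\[
LJ(\mb F)=\frac{x_1\cdots x_n}{F_1\cdots F_n}
\det\Big(\frac{\partial F_i}{\partial x_j}\Big)_{1\le i,j\le n}
=\det\big(F_1^{-1}\nabla F_1,\dots,F_n^{-1}\nabla F_n\big).
\]
\end{dfn}

If $j(\mb F)\ne0$, then $(g,\mb k)\mapsto\ord(t^g\mb f^{\mb k})$ is an injective
endomorphism of $\Gamma$. Pulling back the ordering along it gives a second ring
of MN-series, $R_w^{\mb f}[\Gamma]$. Thus a formal series
$\Phi=\sum\phi_{g,\mb k}t^g\mb x^{\mb k}$ lies in $R_w^{\mb f}[\Gamma]$ exactly
when
\begin{equation}\label{e-hyp}
\text{the family }
\big(\phi_{g,\mb k}\,t^g\,\mb f^{\mb k}\big)_{(g,\mb k)\in\supp\Phi}
\text{ is summable.}
\end{equation}
For such $\Phi$ we put
\[
\Phi(\mb F)=\sum_{g,\mb k}\phi_{g,\mb k}\,t^g\,\mb F^{\mb k},\qquad
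\ct_{\mb F}\Phi(\mb F)=\sum_g\phi_{g,0}\,t^g .
\]
The first sum is said to \emph{converge} if each monomial occurs in only finitely
many summands and the result has well-ordered support.

\begin{thm}[Residue Theorem; Xin 2004]\label{t-res}
Let $F_1,\dots,F_n\in R_w[\G\oplus\ZZ^n]$ have invertible initial terms, with
$j(\mb F)\ne0$. For every $\Phi\in R_w^{\mb f}[\G\oplus\ZZ^n]$, the series
$\Phi(\mb F)$ converges, and
\begin{equation}\label{e-res}
\ct_{\mb x}\,\Phi(\mb F)\,LJ(\mb F)=j(\mb F)\,\ct_{\mb F}\Phi(\mb F).
\end{equation}
\end{thm}

\begin{rem}
Applied to $x_1\cdots x_n\Phi$, the theorem takes Jacobi's form
\[
\res_{\mb x}\,\Phi(\mb F)\det(\partial F_i/\partial x_j)
=j(\mb F)\res_{\mb F}\Phi(\mb F).
\]
The proof uses only \eqref{e-hyp}. So the theorem also holds when $j(\mb F)=0$,
for any $\Phi$ satisfying \eqref{e-hyp}, such as a Laurent polynomial.
\end{rem}

\subsection{The Proof of the Theorem}

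We first expand a single row.

\begin{lem}\label{l-row}
Let $F=f(1+\tau)$, where $f$ is an invertible term of degree $b$, and $\tau$ is a
positive series with terms $u_s$. For each $k\in\ZZ$ there are vectors
$r(k,\alpha)\in\ZZ^n$ such that
\[
F^{k-1}\nabla F=\sum_\alpha f^ku^\alpha\,r(k,\alpha).
\]
We have $r(0,0)=b$, and every other $r(k,\alpha)$ is a rational multiple of the
degree of $f^ku^\alpha$.
\end{lem}

\begin{proof}
Let $v_s$ be the degree of $u_s$, so that $f^ku^\alpha$ has degree
$w=kb+\sum_s\alpha(s)v_s$. The product rule gives
\[
F^{k-1}\nabla F=f^k\Big((1+\tau)^k\,b+(1+\tau)^{k-1}\sum_su_s\,v_s\Big).
\]
By \eqref{e-binom}, we may take for $r(k,\alpha)$ the integer vector
\[
\binom k\alpha b+\sum_{s:\,\alpha(s)>0}\binom{k-1}{\alpha-e_s}v_s .
\]
For $\alpha=0$ this is $b$, which equals $w/k$ if $k\ne0$. For $\alpha\ne0$ the
two kinds of coefficients are $qk$ and $q\,\alpha(s)$, where
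\[
q=\frac{(k-1)(k-2)\cdots(k-|\alpha|+1)}{\alpha!}
\]
(the numerator is $1$ if $|\alpha|=1$). Hence $r(k,\alpha)=qw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-res}]
Write $u_i^{\alpha}$ for the monomials in the terms of $\tau_i$. Consider the
terms
\[
M=\phi_{g,\mb k}\,t^g\prod_{i=1}^nf_i^{k_i}u_i^{\alpha_i},
\]
indexed by $(g,\mb k)\in\supp\Phi$ and by multi-indices
$\alpha_1,\dots,\alpha_n$. They form a summable family, by \eqref{e-hyp} and Lemma
\ref{l-neumann}. By \eqref{e-binom}, $\Phi(\mb F)$ is a regrouping of
$\sum M\prod_i\binom{k_i}{\alpha_i}$. So it converges, and it may be multiplied by
$LJ(\mb F)$ one summand at a time.

The product $\mb F^{\mb k}LJ(\mb F)$ is the determinant with rows
$F_i^{k_i-1}\nabla F_i$. Let $r_i$ be the vector $r(k_i,\alpha_i)$ that Lemma
\ref{l-row} attaches to $F_i$. Expanding the determinant by multilinearity gives
\begin{equation}\label{e-main}
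\Phi(\mb F)\,LJ(\mb F)=\sum M\,\det(r_1,\dots,r_n).
\end{equation}

Fix a term $M$ of degree $0$. Let $w_i$ be the degree of
$f_i^{k_i}u_i^{\alpha_i}$, so that $w_1+\dots+w_n=0$, and let $I$ be the set of
those $i$ with $(k_i,\alpha_i)\ne(0,0)$.

If $I$ is empty, then $M=\phi_{g,0}t^g$ and the determinant is
$\det(b_1,\dots,b_n)=j(\mb F)$. These terms add up to the right side of
\eqref{e-res}.

If $I$ is not empty, then $\sum_{i\in I}w_i=0$, because $w_i=0$ for $i\notin I$.
Therefore the $w_i$ with $i\in I$ span a subspace of $\QQ^n$ of dimension less
than $|I|$. By Lemma \ref{l-row}, this subspace contains the $|I|$ rows $r_i$ with
$i\in I$. So the determinant is the integer $0$.
\end{proof}

Rational numbers served only to show that an integer determinant vanishes. No
element of $R$ was divided by an integer, which is why the characteristic plays
no part.

\begin{exa}
In $R((x))((t))$ let $F=x^2+xt+x^3t=x^2(1+t/x+xt)$. Xin (2004, Example 3-2.17)
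checks that $\ct_xLJ(F)=2$ by a cancellation among binomial coefficients. Lemma
\ref{l-row} with $k=0$ gives
\[
LJ(F)=2+\sum_{\substack{l,m\ge0\\ l+m>0}}
(-1)^{l+m-1}\frac{(l+m-1)!\,(m-l)}{l!\,m!}\;t^{l+m}x^{m-l},
\]
and the factor $m-l$ removes every further constant term.
\end{exa}

\begin{exa}
In $R((x_1))((x_2))((t))$ let $F_1=x_1(1+y)$ and $F_2=x_2(1+z)$, where
$y=tx_2/x_1$ and $z=tx_1/x_2$. Take $\Phi=1$. For $l,m>0$ the term $y^lz^m$ has
the parallel rows $(-1)^l(1,-1)$ and $(-1)^m(-1,1)$, so it drops out. Thus
\eqref{e-main} becomes
\[
LJ(\mb F)=\frac{1-yz}{(1+y)(1+z)}=1+\sum_{l>0}(-y)^l+\sum_{m>0}(-z)^m ,
\]
which is Elliott's reduction identity. The constant term is $1=j(\mb F)$.
\end{exa}

\section{About the Invertibility Hypothesis}\label{s-hyp}

Xin states his hypothesis in terms of the \emph{$x$-initial term}
$a_i\mb x^{b_i}$ of $F_i$, which is the sum of all terms of $F_i$ of degree $b_i$.
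He asks that $a_i$ be invertible in $R_w[\G]$, and he takes this to be equivalent
to the invertibility of its initial term (Xin 2004, Section 3-1). The latter is
the hypothesis of Theorem \ref{t-res}.

The two conditions do agree over a field or an integral domain, where initial
terms multiply. The following proposition shows that whenever they can differ,
the theorem is false under the weaker one. Part (a) adapts a known description of
invertible Laurent series, which goes back to Contou-Carr\`ere; see Gorchinskiy
and Osipov (2016, Section 2).

\begin{prop}
\textup{(a)} If $R$ has no nilpotent or idempotent element other than $0$ and $1$,
then every unit of $R_w[\G]$ has an invertible initial term.

\textup{(b)} For every other $R$ there is an invertible $F\in R((x))((t))$, with
$x$-initial term $ax$ and $a$ invertible in $R((t))$, for which \eqref{e-res}
fails with $\Phi=1$.
\end{prop}

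\begin{proof}
(a) Let $aa'=1$. For a prime ideal $\mathfrak p$ of $R$, let $v(\mathfrak p)$ and
$v'(\mathfrak p)$ be the orders of the initial terms of $a$ and $a'$ modulo
$\mathfrak p$. Then $v+v'=0$. The coefficients of these two initial terms remain
nonzero modulo every prime $\mathfrak q$ in a Zariski neighborhood of
$\mathfrak p$. There $v(\mathfrak q)\le v(\mathfrak p)$ and
$v'(\mathfrak q)\le v'(\mathfrak p)$, and both must be equalities. So $v$ is
locally constant. As $R$ has no nontrivial idempotent, its spectrum is connected,
and $v$ has a single value $g$, which is invertible in $\G$. The coefficient of
$t^g$ in $a$ lies in no prime ideal, so it is a unit. The coefficients of lower
order lie in every prime ideal, so they are nilpotent, and hence zero.

(b) Let $e\ne0,1$ be idempotent or nilpotent, and put
\[
F=ex+(1-e)(t+t^2x).
\]
The initial term is $ex$, so $j(F)=1$ and $a=e+(1-e)t^2$. Both $a$ and $F$ are
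invertible. For idempotent $e$ this is seen on each factor of
$R=eR\times(1-e)R$, and for nilpotent $e$ each of them is a unit plus a nilpotent.
Modulo a prime ideal containing $e$, we have $F=t(1+tx)$ and
$LJ(F)=tx/(1+tx)$, whose constant term in $x$ is $0$. Hence
$\ct_xLJ(F)\ne1$.
\end{proof}

Thus Theorem \ref{t-res} gives Xin's statement in his own reading for every $R$,
and in the literal reading for every $R$ for which that reading is true.

\begin{rem}
One may also allow arbitrary units $a_i\in R_w[\G]$ and assume directly what
Xin's argument uses: that $F_i=a_i\mb x^{b_i}(1+\tau_i)$ with $\tau_i$ positive
and $\det(b_1,\dots,b_n)\ne0$, and that
$\Phi(a_1\mb x^{b_1},\dots,a_n\mb x^{b_n})$ is an MN-series. This case is covered
as well. Apply Theorem \ref{t-res} to the series $F_i/a_i$ and to
$\Phi(a_1x_1,\dots,a_nx_n)$; neither side of \eqref{e-res} changes.
\end{rem}

\section*{References}
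\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Cheng, C. C.-A., J. H. McKay, J. Towber, S. S.-S. Wang, and D. L. Wright, 1997:
Reversion of power series and the extended Raney coefficients.
\emph{Trans. Amer. Math. Soc.}, \textbf{349}, 1769--1782.

Gessel, I. M., 1987: A combinatorial proof of the multivariable Lagrange
inversion formula. \emph{J. Combin. Theory Ser. A}, \textbf{45}, 178--195.

Gorchinskiy, S., and D. Osipov, 2016: Continuous homomorphisms between algebras
of iterated Laurent series over a ring. arXiv:1604.07005.

Goulden, I. P., and D. M. Jackson, 1983: \emph{Combinatorial Enumeration}. Wiley.

Huang, I-C., 2005: Parameters changes for generalized power series.
arXiv:math/0506383.

Jacobi, C. G. J., 1830: De resolutione aequationum per series infinitas.
\emph{J. Reine Angew. Math.}, \textbf{6}, 257--286.

Nash-Williams, C. St. J. A., 1963: On well-quasi-ordering finite trees.
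\emph{Proc. Cambridge Philos. Soc.}, \textbf{59}, 833--835.

Neumann, B. H., 1949: On ordered division rings.
\emph{Trans. Amer. Math. Soc.}, \textbf{66}, 202--252.

Xin, G., 2004: \emph{The Ring of Malcev-Neumann Series and the Residue Theorem}.
Ph.D. thesis, Brandeis University. arXiv:math/0405133.

Xin, G., 2005: A residue theorem for Malcev-Neumann series.
\emph{Adv. in Appl. Math.}, \textbf{35}, 271--293. arXiv:math/0409190.

\endgroup

\end{document}
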